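\documentclass[aps,pra,onecolumn,notitlepage]{revtex4-1}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\la}{\lambda}
\newcommand{\de}{\delta}
\newcommand{\ve}{\varepsilon}
\newcommand{\cN}{\mathcal N}
\newcommand{\cM}{\mathcal M}

\begin{document}

\title{Exact concurrence and finite range of entanglement between two qubits locally coupled to a quenched Ising chain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study two initially unentangled qubits attached with strength $\de$ to two sites of a transverse Ising chain, a distance $d$ apart. Entanglement generation in this generalized central spin model has been examined numerically on finite rings. Here we solve the weak-coupling problem for the infinite chain, with proofs. In equilibrium the qubits become maximally entangled at every distance, also at the critical point. After a sudden global quench from a non-critical field, the concurrence converges to an explicit function of $\de^2t$, uniformly in time and distance. This function is positive at some time if and only if $\chi_d^2+S_d^2>S_0^2$, where the susceptibility $\chi_d$ and the noise $S_d$ are given by single integrals. We further prove, for any coupling strength, that every quench confines entanglement to a finite range: beyond a finite distance the qubits are exactly separable at all times. The weak-coupling range is governed by the correlation length $\xi$ of the initial state. It grows as $\xi\ln(1/|\Delta\la|)$ for a small change $\Delta\la$ of the field, and tends to $0.45\,\xi$ for a quench to the critical point from a nearby field. On a finite ring, no entanglement survives the weak-coupling limit on the time scale $1/\de$, where a peak had been reported.
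\end{abstract}

\maketitle

\section{Introduction}

An environment usually destroys the entanglement of a small quantum system, but it can also create it. Two qubits sharing a bath acquire an effective interaction together with correlated noise, and the balance between the two decides whether they become entangled \cite{braun,benatti,privman}. For oscillators in a bosonic bath, a numerical study found that the asymptotic entanglement disappears beyond a short critical distance \cite{zell}. Spin chains are natural environments in which to examine this balance, since their correlation length can be tuned through a quantum critical point (QCP).

In the central spin model a qubit probes a chain through the decoherence factor (DF), whose squared modulus is the Loschmidt echo \cite{quan}. The generalized central spin model (GCSM) has two qubits coupled to separate sites. It has been used to follow the decay of a Bell state, both in equilibrium \cite{cormick} and after a quench \cite{wend14}. Entanglement creation through an unquenched chain has been treated by second-order perturbation theory \cite{ferreira}, numerically \cite{lai}, and by replacing the spins with bosons \cite{wend20,roy}.

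Nag and Dutta \cite{nag} asked how much concurrence the GCSM generates when the chain undergoes a global quench. From numerics on a ring of 100 spins they reported a small concurrence in equilibrium and a much larger one after a quench, largest for a quench to the QCP. They also reported a peak at a time proportional to $1/\de$, and a threshold time for separated qubits. A recent exact-diagonalization study adds a three-spin interaction \cite{vasista}. We know of no analytical determination of this concurrence. The standard weak-coupling theorems \cite{davies,merkli} assume a stationary bath with rapidly decaying correlations, whereas the quenched chain is not stationary and its one-particle propagator decays only as $t^{-1/2}$.

Our results are as follows. We obtain the weak-coupling concurrence in closed form, with a necessary and sufficient condition for entanglement generation. The relevant time scale is $1/\de^2$. The concurrence reaches unity in equilibrium, and a quench always lowers its maximum. After a quench the qubits are never entangled if they are sufficiently far apart, whatever the coupling strength. Exact separability at a finite distance has recently been proved for Gibbs states and gapped ground states \cite{scalet,ferydouni}; our statement concerns a dynamically generated state and holds for all times at once. The threshold time and the finite lifetime of entanglement seen in Ref.~\cite{nag} are confirmed. The enhancement by a quench and the $1/\de$ peak do not hold in the weak-coupling limit. The difference lies in the phases of the DFs, which carry the induced interaction and are absent from the real matrix of echoes analyzed in that work.

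Section~\ref{model} sets up the model. Sections~\ref{eq} and \ref{neq} state the equilibrium and non-equilibrium results and draw their consequences. Section~\ref{channel} proves the theorems by analyzing the decohering channels, and Sec.~\ref{concl} concludes.

\section{Model}
\label{model}

The Hamiltonians of the chain and of the composite system are
\be
H_E(\la)=-\sum_n\left(\sigma^x_n\sigma^x_{n+1}+\la\sigma^z_n\right),\qquad
H_T=H_E(\la)-\de\left(\ket{\uparrow}\bra{\uparrow}_A\,\sigma^z_0+\ket{\uparrow}\bra{\uparrow}_B\,\sigma^z_d\right),
\ee
with $\de>0$. The chain starts in the even-parity ground state $\ket\eta$ of $H_E(\la_0)$, and each qubit starts in $\ket{+}=(\ket\uparrow+\ket\downarrow)/\sqrt2$. The positive fields $\la_0$ and $\la$ are the $\la_i$ and $\la_f$ of Ref.~\cite{nag}. Equilibrium means $\la=\la_0$.

Let $H_x=H_E(\la)-x_1\sigma^z_0-x_2\sigma^z_d$, and label the qubit basis by $a\in\{0,1\}^2$, with $1$ for $\uparrow$. The DFs and the reduced state are
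\be
D(x,y;t)=\bra\eta e^{iH_yt}e^{-iH_xt}\ket\eta,\qquad
\rho_{aa'}(t)=\tfrac14D(\de a,\de a';t).
\ee
Except in Proposition~\ref{ring}, the number of spins $N$ is sent to infinity at fixed $t$. The Dyson series converges in this limit and makes $D$ entire in $x,y\in\mathbb C^2$. We write $C(t)$ for the concurrence \cite{wootters} of $\rho(t)$. It vanishes if and only if the partial transpose of $\rho(t)$ is positive semidefinite \cite{ppt}. Every pure product state is obtained from $\ket{++}$ by diagonal local operators, which commute with $H_T$. Hence $C(t)=0$ implies that no separable initial state of the qubits is entangled at time $t$.

After a Jordan-Wigner transformation \cite{lsm}, $H_E(\la)$ is quadratic in fermions. Its one-particle Hamiltonian $h$ on $\ell^2(\mathbb Z;\mathbb C^2)$ has the symbol
\be
h_k=2\begin{pmatrix}0&\la-e^{-ik}\\ \la-e^{ik}&0\end{pmatrix}
=\ve_k\begin{pmatrix}0&e^{i\theta_k}\\ e^{-i\theta_k}&0\end{pmatrix},\qquad
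\ve_k=2\sqrt{1+\la^2-2\la\cos k}.
\ee
The group velocity is $v_k=4\la\sin k/\ve_k$, and $\ket{k,\pm}$ are the eigenvectors with energies $\pm\ve_k$. Let $M$ exchange the two components, so that $Mh_kM=h_{-k}$, and let $M_n$ be $M$ acting at site $n$ only. Then $H_x$ corresponds to
\be
h_x=h+2x_1M_0+2x_2M_d=h+BV_xB^\dagger ,
\ee
where $B$ embeds the two sites and $V_x=2x_1M\oplus2x_2M$.

A superscript $0$ refers to the field $\la_0$. The initial state is Gaussian, with covariance $\Gamma=\sgn h^0$ and projection $Q=(1-\Gamma)/2$. With $\Delta_k=\theta_k-\theta^0_k$ we have
\be
\cos\Delta_k=\frac{4[1+\la\la_0-(\la+\la_0)\cos k]}{\ve_k\ve^0_k},\qquad
|\sin\Delta_k|=\frac{4|(\la-\la_0)\sin k|}{\ve_k\ve^0_k},
\ee
and
\be
\Gamma=F(h)+G,\qquad F(\pm\ve_k)=\pm\cos\Delta_k,\qquad Gh=-hG,\qquad G_k^2=\sin^2\Delta_k .
\label{FG}
\ee
Here $F(h)$ is the covariance of the generalized Gibbs ensemble \cite{cef}. Put $\Gamma_x=e^{-ih_xt}\Gamma e^{ih_xt}$ and $Q_x=(1-\Gamma_x)/2$, so that $\langle\sigma^z_n\rangle=\frac12\Tr M_n\Gamma_x$ in the channel $x$. We use the standard determinant formula for Gaussian states \cite{balian},
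\be
D^2=\det[1+Q(W-1)],\qquad W=e^{ih_yt}e^{-ih_xt}.
\label{det}
\ee
For real couplings it gives $|D|^8=\det[1-(Q_x-Q_y)^2]$ \cite{keyl}, and hence
\be
|D|\le\exp\left(-\tfrac1{32}\|\Gamma_x-\Gamma_y\|_{\rm HS}^2\right),
\label{HS}
\ee
where HS denotes the Hilbert-Schmidt norm.

The results involve two quantities. Let $u_0=1/\xi=|\ln\la_0|$, and define
\begin{align}
S_d&=\frac1\pi\int_0^\pi\!dk\,\frac{\sin^2\Delta_k}{v_k}\,(\cos^2\theta_k+\cos2kd)
=\frac{4(\la-\la_0)^2}{\pi\la}\int_0^\pi\!dk\,\frac{\sin k\,(\cos^2\theta_k+\cos2kd)}{\ve_k(\ve_k^0)^2},\label{S}\\
\chi_d&=\frac1{\pi\la}\int_{u_0}^\infty\!du\;e^{-2ud}\,
\frac{(\la+\la_0)\cosh u-1-\la\la_0}{\sinh u\,\sqrt{2\la_0(\cosh u-\cosh u_0)}}\qquad(d\ge1).\label{chi}
\end{align}
For $d=0$ one subtracts $m/\la$ from the right side of Eq.~(\ref{chi}), where $m=\pi^{-1}\int_0^\pi\cos\theta_k\cos\Delta_k\,dk$ is the stationary magnetization. In equilibrium $S_d=0$. We show below that $S_d$ is the zero-frequency noise, and $\chi_d$ the static susceptibility, of $\sigma^z$ at distance $d$. Stationary correlation and response functions of this observable were studied in Ref.~\cite{foini}.

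\section{Equilibrium study}
\label{eq}

\begin{theorem}\label{th1}
Let $\la=\la_0>0$ and $d\ge0$. Then $\chi_d>0$, and as $\de\to0$,
\be
C(t)-\left|\sin\left(\chi_d\de^2t/2\right)\right|\to0,
\ee
uniformly on bounded intervals of $\de^2t$.
\end{theorem}

The qubits therefore approach a maximally entangled state at $t=\pi/(\chi_d\de^2)$, at any distance. The concurrence is small at times much shorter than this. Away from the QCP, Eq.~(\ref{chi}) gives $\chi_d$ of order $d^{-3/2}e^{-2d/\xi}$. At the QCP it gives $\chi_0=1-2/\pi$ and
\be
\chi_d=\frac1\pi\int_0^\infty\frac{e^{-2ud}\,du}{\cosh(u/2)}\simeq\frac1{2\pi d}\qquad(d\gg1).
\ee
Criticality thus shortens the entangling time from exponential to linear in $d$, and leaves the height of the peak unchanged. The role of the susceptibility for gapped chains is known from Ref.~\cite{ferreira}, and similar oscillations occur in the bosonic approximation \cite{wend20,roy}. Theorem~\ref{th1} holds for the spin chain itself and includes the gapless point.

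\section{Non-equilibrium study}
\label{neq}

We now take $\la\neq\la_0$ and write $\tau=\de^2t$.

\begin{theorem}\label{th2}
Let $\la\ne\la_0$ and $\la_0\neq1$. Then $\sup_{d\ge0}\sup_{t\ge0}|C(t)-\mathcal C_d(\de^2t)|\to0$ as $\de\to0$, where
\be
\mathcal C_d(\tau)=\max\left\{0,\ \sqrt{\tfrac14e^{-2S_0\tau}\sinh^2S_d\tau+e^{-S_0\tau}\sin^2\frac{\chi_d\tau}2}
-\frac{1-e^{-S_0\tau}\cosh S_d\tau}2\right\}.
\label{C}
\ee
This function is positive exactly when
\be
\cosh S_0\tau-\cosh S_d\tau<1-\cos\chi_d\tau .
\label{window}
\ee
Such a $\tau$ exists if and only if
\be
\chi_d^2+S_d^2>S_0^2 .
\label{crit}
\ee
\end{theorem}

Condition (\ref{crit}) has the form known for Markovian baths \cite{benatti}. What is established here is that it governs the quenched chain, with the coefficients (\ref{S}) and (\ref{chi}). The next theorem concerns exact zeros of $C$ at non-zero coupling.

\begin{theorem}\label{th3}
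Let $\la\neq\la_0$.

(a) For every $\de>0$ there is a finite $d_*$ such that $C(t)=0$ for all $t\ge0$ and all $d\ge d_*$. If $\la_0\ne1$, a single $d_*$ serves for all $\de$ in any bounded interval $(0,\de_1]$.

(b) Let $\la_0\neq1$ and let $\de$ be small enough. There is a $\tau_*$, independent of $d$ and $\de$, such that $C(t)=0$ for $d\ge1$ and $t\ge\tau_*/\de^2$. For each $d$ there are also $T_d,\tau_d>0$, independent of $\de$, with the following properties. If (\ref{crit}) holds, then $C(t)>0$ for $T_d\le t\le\tau_d/\de^2$. If the opposite strict inequality holds, then $C(t)=0$ for all $t\ge T_d$.
\end{theorem}

Several consequences follow. As $\la\to\la_0$ the noise vanishes and $\max_\tau\mathcal C_d\to1$. After any actual quench the limiting state is mixed and the maximum is below one, so the critical quench is not optimal. For $d\ge1$ we have $|S_d|<S_0$, and the concurrence dies in finite time, while the coherence of one qubit, $\frac12e^{-S_0\tau/2}|\cos(\chi_d\tau/2)|$, has an exponential envelope. For $d=0$ there is no sudden death unless $\chi_0=0$. Instead $\mathcal C_0\simeq2e^{-S_0\tau}\sin^2(\chi_0\tau/2)$ at large $\tau$, whose envelope decays exactly twice as fast as that of the coherence. This makes quantitative the comparison of rates in Ref.~\cite{nag}.

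Equation~(\ref{chi}) shows that $\chi_d$ decays as $e^{-2d/\xi}$, up to a power, whatever the final field. The decay length is that of the initial state, even when the final Hamiltonian is critical. A similar dominance of the initial field was noticed numerically for the echo in Ref.~\cite{wend14}. Let $d_c$ be the largest $d$ satisfying (\ref{crit}).

\begin{proposition}\label{range}
(i) For fixed $\la_0\ne1$ and $\la\to\la_0$, $d_c/(\xi\ln|\la-\la_0|^{-1})\to1$.

(ii) For $\la=1$ and $\la_0\to1$, $d_c/\xi\to x_*/2\approx0.45$. Here $x_*$ is the unique positive root of $4K_1(x)=\pi\sqrt{1-e^{-2x}}$, and $K_1$ is the modified Bessel function.

(iii) For $\la_0=0.2$ and $\la\ge0.8$, no $d\ge1$ satisfies (\ref{crit}).
\end{proposition}

\noindent\emph{Proof.} In Eq.~(\ref{S}) use $\ve_k\le2(1+\la)$, $\ve^0_k\le2(1+\la_0)$ and $\int_0^\pi\sin k\cos2kd\,dk=2/(1-4d^2)$. For $d\ge1$ this gives
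\be
\sqrt{S_0^2-S_d^2}\ge\frac{\sqrt{32}}3\,\frac{(\la-\la_0)^2}{2\pi\la(1+\la)(1+\la_0)^2}.
\label{Slow}
\ee

(i) By Eqs.~(\ref{S}) and (\ref{Slow}), $\sqrt{S_0^2-S_d^2}$ is of exact order $(\la-\la_0)^2$, uniformly in $d\ge1$. The numerator in Eq.~(\ref{chi}) equals $2\la_0(\cosh u-\cosh u_0)+(\la-\la_0)(\cosh u-\la_0)$. The first part contributes a positive term of exact order $d^{-3/2}e^{-2d/\xi}$, and the second contributes $O(|\la-\la_0|d^{-1/2}e^{-2d/\xi})$. For any $\epsilon>0$ and a small enough quench, (\ref{crit}) therefore holds for $1\le d\le(1-\epsilon)\xi\ln|\la-\la_0|^{-1}$ and fails for $d\ge(1+\epsilon)\xi\ln|\la-\la_0|^{-1}$.

(ii) Put $x=2d/\xi$ and rescale $k$ and $u$ by $u_0$. Dominated convergence gives
\[
\xi S_d\to\frac1{2\pi}\int_0^\infty\frac{\cos xs}{1+s^2}\,ds=\frac{e^{-x}}4,\qquad
\xi\chi_d\to\frac1\pi\int_1^\infty\frac{se^{-xs}\,ds}{\sqrt{s^2-1}}=\frac{K_1(x)}\pi .
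\]
The first limit is uniform in $x\ge0$. At $\la=1$ the integrand of Eq.~(\ref{chi}) is positive, so $\chi_d$ decreases with $d\geq1$. Also $4K_1(x)-\pi\sqrt{1-e^{-2x}}$ decreases strictly from $+\infty$ to $-\pi$. Hence (\ref{crit}) eventually holds for $0<x\le x_*-\epsilon$ and fails for $x\ge x_*+\epsilon$. The tabulated value $K_1(0.9)=0.7165$ gives $x_*\approx0.90$.

(iii) The numerator in Eq.~(\ref{chi}) lies between $0$ and $(\la+\la_0)\cosh u$, and $\cosh u-\cosh u_0\ge(u-u_0)\sinh u_0$. Thus
\[
0<\chi_d\le\frac{\la+\la_0}{\pi\la}\,e^{-2u_0d}\coth u_0\sqrt{\frac{\pi}{4d\la_0\sinh u_0}}<0.023 .
\]
The right side of Eq.~(\ref{Slow}) increases with $\la$ and exceeds $0.052$ at $\la=0.8$. \hfill$\square$

\medskip
Part (iii) covers the quenches used in the channel analysis of Ref.~\cite{nag}. In the infinite chain they generate no concurrence between qubits at distinct sites as $\de\to0$. Since that work concerns a finite ring, we also examine the opposite order of limits.

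\begin{proposition}\label{ring}
On a ring with a fixed even number of spins, $\sup_{t\le s_0/\de}C(t)\to0$ as $\de\to0$, for every $s_0$, $d$, $\la$ and $\la_0$.
\end{proposition}

\noindent\emph{Proof.} Let $\bar\sigma_n$ be the infinite-time average of $\sigma^z_n$ under $H_E(\la)$. First-order averaging in finite dimension gives $e^{iH_E(\la)t}e^{-iH_xt}=e^{it(x_1\bar\sigma_0+x_2\bar\sigma_d)}+O(\de)$ for $x\in\{0,\de\}^2$ and $\de t\le s_0$. In the even sector the momenta come in pairs $\pm k$ with $0<k<\pi$, and $\ve_k$ is positive and strictly increasing on this interval. So $\bar\sigma_n$ is the sum of an $n$-independent operator, diagonal in the occupation numbers, and of terms that move a quasi-particle between $k$ and $-k$. The state $\ket\eta$ is a superposition of states in which each pair is empty or full, and the latter terms annihilate such states. Hence $\bar\sigma_0$ and $\bar\sigma_d$ act on their span as the same diagonal operator. Up to $O(\de)$, $\rho(t)$ is a mixture, over its eigenvalues $E$, of the product states $\frac12(\ket\downarrow+e^{i\de tE}\ket\uparrow)^{\otimes2}$. \hfill$\square$

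\medskip
On a ring, $1/\de$ is therefore the time scale of a collective dephasing that leaves the echo between $\ket{\uparrow\downarrow}$ and $\ket{\downarrow\uparrow}$ close to one. This agrees with the behavior of that echo in Ref.~\cite{nag}, but the process does not entangle the qubits.

\section{Derivation using channel analysis}
\label{channel}

We write $\lesssim$ for an inequality up to a constant that is independent of distance, time and coupling. Lemmas~\ref{gauss} and \ref{rates} assume
\be
\la_0\ne1\quad\text{or}\quad\la=1 .
\label{A}
\ee

Let $\sigma_1(s)$ and $\sigma_2(s)$ be $\sigma^z_0$ and $\sigma^z_d$ evolved with $H_E(\la)$. Define
\[
\Phi_j=\int_0^t\sigma_j(s)\,ds,\qquad \cN_{ij}={\rm Re}\,\langle\Phi_i\Phi_j\rangle-\langle\Phi_i\rangle\langle\Phi_j\rangle,\qquad
X_{ij}=i\int_0^t\!ds\int_0^s\!ds'\,\langle[\sigma_i(s),\sigma_j(s')]\rangle .
\]
The reflection $n\to d-n$ makes $\cN$ and $X$ symmetric with equal diagonal entries, and gives $\langle[\Phi_1,\Phi_2]\rangle=0$. By the Dyson series, the second-order Taylor polynomial of $\ln D$ is
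\be
L(x,y;t)=i\langle\Phi\rangle\cdot(x-y)-\tfrac12(x-y)^T\cN(x-y)+\tfrac i2\left(x^TXx-y^TXy\right).
\label{L}
\ee

We also need the resolvent $R(z)=(z-h)^{-1}$. Define $c$ and $w$ by $z^2=4(1+\la^2-2\la c)$ and $w+w^{-1}=2c$, with $|w|<1$. Let $h(w)$ be $h_k$ at $e^{ik}=w$. Fourier integration gives the blocks of $R$ between sites $n\geq0$ and $0$:
\be
R_n=-\frac{w^n[z+h(w)]}{4\la(w^{-1}-w)}\quad(n\ge1),\qquad
R_0=-\frac{z+2(\la-w)M}{4\la(w^{-1}-w)},\qquad R_{-n}=MR_nM .
\label{R}
\ee
The band edges are $\pm2(1+\la)$ and, if $\la\ne1$, also $\pm2(1-\la)$. Let $\kappa(z)$ be the inverse square root of the distance from $z$ to these points. We have
\[
(w^{-1}-w)^2=4(c^2-1)=\frac{[z^2-4(1-\la)^2][z^2-4(1+\la)^2]}{16\la^2},
\]
and at $\la=1$ the numerators in Eq.~(\ref{R}) are $O(|z|)$ near $z=0$. Consequently
\be
\|B^\dagger R(z)B\|\lesssim\kappa(z),\qquad 1\lesssim|v_k|\,\kappa(\ve_k)\lesssim1 .
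\label{kappa}
\ee

\subsection{Gaussian form of the decoherence factors}

\begin{lemma}\label{gauss}
Fix $\Lambda>0$. For sufficiently large $t$, all $0\le s\le t$, and complex couplings with $|x_j|,|y_j|\le\Lambda/\sqrt t$,
\[
D(x,y;s)=\exp\left[L(x,y;s)+O(t^{-1/2}\ln^8t)\right],
\]
uniformly in $d$.
\end{lemma}

\noindent\emph{Proof.} Slow modes at the band edges are scattered strongly on this time scale. We first remove them from the covariance. At $k=0,\pi$ one has $h_k=2(\la\mp1)M$ and $\Gamma_k=\sgn(\la_0\mp1)M$. If $\la\ne1$, choose an odd polynomial $p$ with $p(2\la+2)=1$ and $p(2\la-2)=\sgn(\la_0-1)$. If $\la=1$, take $p(z)=z/4$. By (\ref{A}), $\tilde G=\Gamma-p(h)$ is smooth near the zeros of $v_k$, and it vanishes there. Thus $\|\tilde G_k\|\lesssim|v_k|$.

Put $\beta=\Lambda/\sqrt t$ and $\ell=\ln t$. Take the contour at distance $b/t$ from the interval $[-2(1+\la),2(1+\la)]$. By Eq.~(\ref{kappa}) we can fix $b$ so that $\|B^\dagger RB\|\,\|V_x\|\le\frac12$ on and outside it. The contour then encloses the spectrum of $h_x$, and on it $|e^{\pm izs}|\le e^b$. The matrix $\mathcal T=V_x(1-B^\dagger RBV_x)^{-1}$ satisfies $\|\mathcal T\|\lesssim\beta$ and $\|\mathcal T-V_x\|\lesssim\beta^2\kappa$, and
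\be
K_\pm\equiv e^{\pm ih_xs}-e^{\pm ihs}=\oint\frac{dz}{2\pi i}\,e^{\pm izs}R(z)B\mathcal T(z)B^\dagger R(z).
\label{K}
\ee
Let $\varrho_k(z)=\|(z-h_k)^{-1}\|$. Changing variables from $k$ to $\ve_k$ and using Eq.~(\ref{kappa}), we find on the contour
\be
\oint|dz|\,\varrho_k\lesssim\ell,\quad
\int dk\,\varrho_k\lesssim\ell\kappa,\quad
\int dk\,|v_k|\varrho_k\lesssim\ell,\quad
\oint|dz|\,\kappa^2\lesssim\ell,\quad
|v_k|\oint|dz|\,\kappa\varrho_k\lesssim\ell .
\label{ints}
\ee
The last bound follows from $|v_k|\kappa\lesssim1+\kappa\varrho_k^{-1/2}$ and $\kappa\varrho_k^{1/2}\le\kappa^2+\varrho_k$.

For operators on functions of $k$, let $\|\cdot\|_S$ be the larger of the norms on $L^1$ and on $L^\infty$. It is submultiplicative, and it dominates the $L^2$ norm by interpolation. Let $\|\cdot\|_*$ be the norm from $L^\infty$ to $L^1$. A superscript $(1)$ denotes the part linear in the couplings. The momentum kernel of $K_\pm$ is bounded by a constant times $\beta\oint|dz|\varrho_k\varrho_{k'}$. That of $K_\pm-K_\pm^{(1)}$ is bounded by a constant times $\beta^2\oint|dz|\kappa\varrho_k\varrho_{k'}$. With Eq.~(\ref{ints}) and $\kappa\lesssim\sqrt t$ this gives
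\be
\|K_\pm\|_S\lesssim\ell^2,\qquad
\|K_\pm\tilde G\|_S\lesssim\beta\ell^2,\qquad
\|K_\pm\|_*\lesssim\beta\ell^3,\qquad
\|(K_\pm-K_\pm^{(1)})\tilde G\|_*\lesssim\beta^2\ell^3 .
\label{Kb}
\ee
The same bounds hold with $\tilde G$ on the left.

The operator $Y=p(h_x)-p(h)$ has a kernel of size $O(\beta)$, and $Y-Y^{(1)}$ has a kernel of size $O(\beta^2)$. Since $p(h_x)$ commutes with $h_x$, at time $s$ we have
\[
Z_x\equiv\Gamma_x-\Gamma_{x=0}=Y-e^{-ih_xs}Ye^{ih_xs}+K_-\tilde Ge^{ihs}+e^{-ihs}\tilde GK_++K_-\tilde GK_+ .
\]
Applying Eq.~(\ref{Kb}) term by term yields
\be
\|Z_x\|_S\lesssim\beta\ell^4,\qquad \|Z_x-Z_x^{(1)}\|_*\lesssim\beta^2\ell^5 .
\label{Z}
\ee

Now let $E=Q_x-Q_y=(Z_y-Z_x)/2$, which is small by Eq.~(\ref{Z}). The operator $E^2$ commutes with $Q_x$ and $Q_y$, and
\[
(1-E^2)Q_y=Q_yQ_xQ_y=e^{-ih_ys}(QWQ)(QW^{-1}Q)e^{ih_ys}.
\]
So $QWQ$ is onto the range of $Q$. Being the identity plus a trace-class operator on that range, it is invertible there, and $D\neq0$. Differentiating Eq.~(\ref{det}) gives
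\[
\partial_s\ln D=\tfrac i2\Tr\left(V_{y-x}B^\dagger PB\right),\qquad
P=e^{-ih_xs}Q(QWQ)^{-1}Qe^{ih_ys}.
\]
Here $P$ is the projection onto the range of $Q_x$ along the kernel of $Q_y$, so $P=Q_xQ_y(1-E^2)^{-1}$. Writing $Q_0$ for $Q_x$ at $x=0$, Eq.~(\ref{Z}) gives
\[
\left\|P-Q_0+\tfrac12(Z_xQ_0+Q_0Z_y)\right\|_S\lesssim\beta^2\ell^8 .
\]
The columns of $B$ are bounded functions of $k$, uniformly in $d$, and $Q_0$ is a bounded multiplier. By Eq.~(\ref{Z}) again, $B^\dagger PB$ differs from its first-order Taylor polynomial by $O(\beta^2\ell^8)$. Integration over $s$ gives $\ln D-L=O(t\beta^3\ell^8)$. \hfill$\square$

\subsection{Noise and induced interaction}

\begin{lemma}\label{rates}
As $t\to\infty$, $\cN_{11}/t\to S_0$ and $\cN_{12}/t\to S_d$ for each $d$, while $X_{12}/t\to\chi_d$ uniformly in $d$. Moreover $\chi_d\to0$ as $d\to\infty$.
\end{lemma}

\noindent\emph{Proof.} For $q\in\mathbb R^2$ let $\hat\Phi_q(t)=\int_0^te^{ihs}(q_1M_0+q_2M_d)e^{-ihs}ds$. Wick's theorem gives
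\be
q^T\cN q=\tfrac14\|[\hat\Phi_q(t),\Gamma]\|^2_{\rm HS},\qquad
X_{12}=-i\int_0^t\!ds\,\Tr\left(M_0e^{-ihs}[\hat\Phi_{(0,1)}(s),\Gamma]e^{ihs}\right).
\label{wick}
\ee
Consider eigenstates of $h$ with momenta $k,k'$ and energies $\omega=\pm\ve_k$, $\omega'=\pm\ve_{k'}$. Let $M_{\omega\omega'}$ be the matrix element of $M$ between them. The kernel of $\hat\Phi_q$ is $M_{\omega\omega'}(q_1+q_2e^{i(k'-k)d})I_t(\omega-\omega')$, where $I_t(\omega)=\int_0^te^{i\omega s}ds$.

If $\la_0\ne1$, $F$ is analytic near the spectrum of $h$. If $\la=\la_0=1$, $F=\sgn$. In both cases
\be
\left|\frac{F(\omega)-F(\omega')}{\omega-\omega'}\right|\lesssim\frac1{|\omega|+|\omega'|},
\label{Flip}
\ee
and the right side is integrable over $(k,k')$.

We start with $\cN$. By Eq.~(\ref{Flip}), $\|[\hat\Phi_q,F(h)]\|_{\rm HS}^2=O(\ln t)$. The remaining part is
\[
\|[\hat\Phi_q,G]\|^2_{\rm HS}=2\Tr(\hat\Phi_q^2G^2)-2\Tr(\hat\Phi_qG\hat\Phi_qG).
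\]
The first trace contains $|I_t(\omega-\omega')|^2$. The second contains $I_t(\omega-\omega')^2$, because $G$ reverses the sign of the energy. After division by $t$ these kernels concentrate at $\omega=\omega'$, with weights $\int|I_1|^2=2\pi$ and $\int I_1^2=0$. The limit may be taken under the $k'$ integral. Indeed $t^{-1}\int dk\,|I_t(\omega-\omega')|^2\lesssim\kappa(\omega')$, and both integrands carry a factor $|\sin\Delta_{k'}|\lesssim|v_{k'}|$. On the energy shell $k=k'$ or $k=-k'$, with $|M_{\omega\omega'}|^2=\cos^2\theta_k$ or $1$, respectively. Therefore
\[
\frac{q^T\cN q}t\to\frac1\pi\int_0^\pi\!dk\,\frac{\sin^2\Delta_k}{v_k}\left[(q_1+q_2)^2\cos^2\theta_k+|q_1+q_2e^{2ikd}|^2\right],
\]
which is the claim about $\cN$.

In $X_{12}/t$, the part due to $F(h)$ contains the quotient in Eq.~(\ref{Flip}) multiplied by $1-I_t(\omega'-\omega)/t$. The part due to $G$ contains bounded factors multiplied by
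\[
\frac1t\int_0^t\!ds\int_0^s\!ds'\,e^{-i(\omega-\omega')s\pm i(\omega+\omega')s'} .
\]
This tends to zero almost everywhere. Integrating first over either variable bounds it by $2/\max_\pm|\omega\pm\omega'|=2/(|\omega|+|\omega'|)$. The distance enters only through a phase, so dominated convergence gives, uniformly in $d$,
\be
\frac{X_{12}}t\to\sum_{\pm,\pm}\int\frac{dk\,dk'}{(2\pi)^2}\,e^{i(k-k')d}\,|M_{\omega\omega'}|^2\,\frac{F(\omega)-F(\omega')}{\omega-\omega'} .
\label{chi2}
\ee
The limit tends to zero as $d\to\infty$ by the Riemann-Lebesgue lemma.

It remains to identify it with $\chi_d$. For $\la_0\ne1$ it equals $\oint F(z)\Tr(MR_{-d}MR_d)\,dz/2\pi i$, taken closely around the spectrum, with
\[
F(z)=\frac{2[1+\la\la_0-(\la+\la_0)c]}{z\sqrt{1+\la_0^2-2\la_0c}} .
\]
From Eq.~(\ref{R}) and $h(w)^2=z^2$, the trace equals $z^2w^{2d}/[16\la^2(c^2-1)]$ for $d\ge1$. For $d=0$ there is an additional term $-\Tr(MR_0)/2\la$, which contributes $-m/\la$. We have $z\,dz=-4\la\,dc$, and the $z$ contour covers a loop around $-1\le c\le1$ twice. The main term is thus
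\[
\frac1\la\oint\frac{dc}{2\pi i}\,\frac{[(\la+\la_0)c-1-\la\la_0]\,w^{2d}}{(c^2-1)\sqrt{1+\la_0^2-2\la_0c}} .
\]
The integrand decays as $|c|^{-3/2-2d}$. Deforming the loop onto the cut $c\ge\cosh u_0$ and putting $c=\cosh u$ gives Eq.~(\ref{chi}). The case $\la=\la_0=1$ follows by letting $\la=\la_0\to1$ in Eqs.~(\ref{chi}) and (\ref{chi2}). \hfill$\square$

\subsection{Decay of the channels at late times}

The next bound holds for all times and for every $\la_0>0$. It rests on the quasi-particle pairs created by the quench: when a qubit reflects one member of a pair, the correlation with the distant partner records the state of the qubit. That scattering data control impurity decoherence is familiar from Fermi gases \cite{schmidt}.

\begin{lemma}\label{late}
Let $\la\ne\la_0$. In each of the following cases there are $c_0,T_0>0$ such that $|D(x,y;t)|\le e^{-c_0\de^2(t-T_0)}$ for all $t\ge0$.

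(a) $d\ge1$, $\de$ is below some $\de_0>0$, and $x,y$ are real with $|x|_\infty,|y|_\infty\le2\de$ and $|x-y|_\infty\ge\de$.

(b) $\de$ lies in a given compact subset of $(0,\infty)$, $x\neq y$ belong to $\{0,\de\}^2$, and $d$ is large enough.
\end{lemma}

\noindent\emph{Proof.} By reflection we may assume $|x_1-y_1|\ge|x_2-y_2|$. Take a smooth non-zero $f\ge0$ with compact support in $(0,\pi)$. Define three wave packets by
\[
\psi^{\rm in}(k)=f(k)\ket{k,+},\qquad \psi^{\rm out}(-k)=f(k)M\ket{k,+},\qquad \zeta=G^{-1}\psi^{\rm in}.
\]
The first moves to the right. The other two move to the left, and $\zeta$ has negative energy. Two integrations by parts show that, for $s\ge0$, each of the vectors
\[
e^{ihs}\psi^{\rm in},\qquad e^{-ihs}\psi^{\rm out},\qquad e^{-ihs}\zeta,\qquad e^{-ihs}F(h)\zeta
\]
is $O((1+s)^{-2})$ at all sites $n\ge0$, uniformly in $n$.

For $0\le s\le t$ put $\psi_s=e^{-ih(t-s)}\psi^{\rm out}$ and $\zeta_s=e^{-ih(t+s)}\zeta$. We evaluate $\langle\psi_s,\Gamma_x\zeta_s\rangle$ using Duhamel's formula and this decay. First, $e^{ih_xt}\zeta_s=e^{-ihs}\zeta+O(\de/(1+s))$. Next, Eq.~(\ref{FG}) gives
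\[
\Gamma e^{-ihs}\zeta=e^{-ihs}F(h)\zeta+e^{ihs}\psi^{\rm in}.
\]
On the first of these terms $e^{-ih_xt}$ may be replaced by $e^{-iht}$, with an error of the same size. The result has negative energy and is orthogonal to $\psi_s$. The second term contributes
\[
\left\langle e^{ih_x(t-s)}e^{-ih(t-s)}\psi^{\rm out},\ e^{-ih_xs}e^{ihs}\psi^{\rm in}\right\rangle .
\]
The two vectors here differ from their wave-operator limits \cite{reed} by $O(\de/(1+t-s))$ and $O(\de/(1+s))$. The overlap of the limits is a scattering-matrix element. Hence, uniformly in $d$,
\be
\langle\psi_s,\Gamma_x\zeta_s\rangle=\int_0^\pi\frac{dk}{2\pi}f(k)^2\,r_x(k)+O\left(\frac\de{1+s}+\frac\de{1+t-s}\right),
\label{refl}
\ee
where $r_x$ is the reflection amplitude for incidence from the left.

The operator $h$ describes nearest-neighbor hopping, and the $j$th defect multiplies one bond by $\mu=1+x_j/\la$. Matching plane waves across this bond gives $\mu\mathsf t_j=1+r_je^{i\theta_k}$ and $\mathsf t_j=\mu(1+r_je^{-i\theta_k})$ for the transmission and reflection amplitudes. Summing the multiple reflections between the two defects, we get
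\be
r_j=\frac{\mu^2-1}{e^{i\theta_k}-\mu^2e^{-i\theta_k}},\qquad
r_x=r_1+\frac{\mathsf t_1^2r_2e^{2ikd}}{1-r_1r_2e^{2ikd}} .
\ee

In case (a), $r_x=-2i(x_1+x_2e^{2ikd})/v_k+O(\de^2)$ on the support of $f$, uniformly in $d$. Also
\[
\sup_{d\ge1}\Big|\int f^2v_k^{-1}e^{2ikd}dk\Big|<\int f^2v_k^{-1}dk,
\]
since the inequality is strict for each $d$ and the integral on the left tends to zero. Therefore $|\int f^2(r_x-r_y)dk|\gtrsim\de$ for small $\de$.

In case (b), $0<|r_j|<1$ when $x_j=\de$, and $r_j=0$ when $x_j=0$. Expanding the denominator and integrating by parts shows that $\int f^2r_x\,dk\to\int f^2r_1\,dk$ as $d\to\infty$, uniformly in $\de$. If $f$ has narrow enough support, we again obtain $|\int f^2(r_x-r_y)dk|\gtrsim\de$ for large $d$.

In both cases Eq.~(\ref{refl}) gives $|\langle\psi_s,(\Gamma_x-\Gamma_y)\zeta_s\rangle|\gtrsim\de$ for $T_0/2\le s\le t-T_0/2$, with a suitable $T_0$. Since $v_k$ is bounded below on the support of $f$, Plancherel's theorem shows that $\int ds\,\ket{\zeta_s}\bra{\zeta_s}$ is a bounded operator. Consequently
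\[
\de^2(t-T_0)\lesssim\int ds\,\|(\Gamma_x-\Gamma_y)\zeta_s\|^2\lesssim\|\Gamma_x-\Gamma_y\|^2_{\rm HS},
\]
and Eq.~(\ref{HS}) completes the proof. \hfill$\square$

\medskip
Taking $y=0$, $x=\de q$ and $\de\to0$ in case (a) gives the matrix inequality
\be
\cN(t)\ge c_0(t-T_0)\qquad\text{for all }d\ge1 .
\label{Nlow}
\ee

\subsection{Exact separability: proof of Theorem~\ref{th3}}

The partial transpose of $\rho$ has entries $\frac14\tilde D(\de a,\de a')$, where $\tilde D(x,y)=D((x_1,y_2),(y_1,x_2);t)$. At early times or weak coupling this matrix is nearly of rank one, so a small error in its entries does not determine its sign. We avoid this difficulty by passing to divided differences.

Let $g(\tilde x,\tilde y)$ be analytic on the polydisc of radius $2\Lambda$ in $\mathbb C^4$. For $0\le\nu\le\Lambda$ define
\[
\cM_\nu[g]_{aa'}=\nabla_{\tilde x}^{a}\nabla_{\tilde y}^{a'}g(0,0),\qquad a,a'\in\{0,1\}^2,
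\]
where $\nabla$ is the forward difference quotient with step $\nu$, or the derivative if $\nu=0$. For $\nu>0$, $\cM_\nu[g]$ is congruent to the matrix $g(\nu a,\nu a')$. By Cauchy's formula it is continuous in $\nu$, and $\|\cM_\nu[g]\|\lesssim\sup|g|$ uniformly in $\nu$.

\emph{Late times.} If all off-diagonal DFs have modulus at most $1/3$, the partial transpose is diagonally dominant and $C=0$. By Lemma~\ref{late}(a), there is a $\Lambda$ such that this holds whenever $d\ge1$, $\de\le\de_0$ and $\de^2t\ge\Lambda^2$. We set $\tau_*=\Lambda^2$. In case (b) of that lemma it holds for all $t$ beyond a fixed time.

\emph{Intermediate times.} Let $\la_0\ne1$ and $\nu=\de\sqrt t\le\Lambda$, and put $\tilde x=\sqrt t\,x$, $\tilde y=\sqrt t\,y$. Equation~(\ref{L}) and Lemma~\ref{gauss}, applied with radius $2\Lambda$, give
\be
\tilde D=e^{\phi(x)+\bar\phi(y)}\exp\left[\tilde x^TA\tilde y+O(t^{-1/2}\ln^8t)\right],\qquad
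A=\frac1t\begin{pmatrix}\cN_{11}&-\cN_{12}+iX_{12}\\-\cN_{12}-iX_{12}&\cN_{11}\end{pmatrix}.
\ee
Here $\phi$ is a polynomial and $\bar\phi$ has the conjugate coefficients, so the prefactor is a diagonal congruence and can be dropped. By Lemma~\ref{rates}, $A$ is bounded for large $t$, uniformly in $d$. The signature of the partial transpose is thus that of
\[
\cM_\nu[e^{\tilde x^TA\tilde y}]+O(t^{-1/2}\ln^8t).
\]

If $A>0$, then $e^{\tilde x^TA\tilde y}$ is the overlap of two-mode coherent states, and $\cM_\nu[e^{\tilde x^TA\tilde y}]$ is the Gram matrix of their four divided differences. These vectors are linearly independent, also at $\nu=0$, because the four functionals $\nabla^a$ are independent on polynomials. The Gram matrix is therefore positive definite, uniformly for $\nu\in[0,\Lambda]$ and for $A$ in a compact set of positive definite matrices. For such $A$, $C(t)=0$ once $t$ exceeds a constant that does not depend on $\de$.

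For fixed $d$, Lemma~\ref{rates} shows that $A$ tends to a matrix with trace $2S_0>0$ and determinant $S_0^2-S_d^2-\chi_d^2$. If the determinant is positive, the preceding argument and the late-time bound give $C(t)=0$ for $t\ge T_d$. If it is negative, note that $A$ is a principal submatrix of $\cM_0[e^{\tilde x^TA\tilde y}]$. The negative eigenvalue persists for small $\nu$ and large $t$, so $C(t)>0$ for $T_d\le t\le\tau_d/\de^2$. This proves part (b).

For part (a), Eq.~(\ref{Nlow}) gives $\cN/t\ge c_0/2$ for $t\ge2T_0$. Lemma~\ref{rates} gives $|X_{12}|/t\le c_0/4$ when both $t$ and $d$ are large. Then $A\ge c_0/4$. Hence there is a $T$ such that $C(t)=0$ for all $t\ge T$, all $\de\le\de_0$ and all sufficiently large $d$.

\emph{Early times.} Fix any $T$ and $\de_1$, and let $0<t\le T$ and $\de\le\de_1$. We now use $\tilde x=tx$, $\tilde y=ty$ and $\nu=\de t$. The $n$th term of the Dyson series is bounded by $(|\tilde x|_1+|\tilde y|_1)^n/n!$. By Wick's theorem, it differs from its value for two independent chains by terms that contain a contraction between the sites $0$ and $d$. Such a contraction is a Fourier coefficient of order $\pm d$ of $e^{-ih_ks}Q_ke^{ih_ks'}$. It tends to zero as $d\to\infty$, uniformly for $s,s'\in[0,T]$. So $D$ tends to a product of two single-site DFs, uniformly in $t$ and on polydiscs. It follows that
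\[
\cM_\nu[\tilde D]\to\mathsf m\otimes\mathsf m^T
\]
uniformly in $t$ and $\de$, where $\mathsf m$ is the Hermitian $2\times2$ divided-difference matrix for a single site. As in the static results \cite{scalet,ferydouni}, it is enough to show that this product lies strictly inside the positive cone.

We have $\mathsf m_{00}=1$ and $\det\mathsf m=(1-|D_1|^2)/\nu^2$, with $D_1=D((\de,0),0;t)$. By the Dyson series, $\mathsf m$ extends continuously to the compact set $[0,T]\times[0,\de_1]$. Its determinant is $1-\langle\sigma^z\rangle^2>0$ at $t=0$, and $\cN_{11}(t)/t^2$ at $\de=0$. We show that it never vanishes.

Suppose that $|D_1|=1$ for some $t,\de>0$, and let $x=(\de,0)$. By Eq.~(\ref{HS}), $U=e^{iht}e^{-ih_xt}-1$ commutes with $\Gamma$. Since the hopping has finite range, the matrix elements of $U$ decay faster than exponentially away from the origin. Its kernel is therefore entire, and
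\[
\Gamma_kU(k,k')=U(k,k')\Gamma_{k'},\qquad \Gamma_k=h_k^0/\ve^0_k .
\]
Continue this identity in $k$ around the branch point $k=iu_0$ of $\ve^0_k$, or through $k=0$ if $\la_0=1$. The continuation reverses the sign of $\Gamma_k$ and changes nothing else, so $U=0$. Then $h_x-h$ commutes with $e^{-iht}$, and its two-dimensional range contains an eigenvector of $e^{-iht}$. This is impossible, because $e^{\pm i\ve_kt}$ is not constant on any set of positive measure.

Likewise, by Eq.~(\ref{wick}) and the same continuation, $\cN_{11}(t)=0$ would force $\hat\Phi_{(1,0)}(t)=0$. But the kernel of this operator at $k=k'=0$ is $tM$.

Thus $\mathsf m$ is uniformly positive definite, and $C(t)=0$ on $[0,T]$ for all $\de\le\de_1$ once $d$ is large enough. This step did not use $\la\ne\la_0$. It proves that a threshold time exists, and diverges with $d$, in equilibrium as well.

For $\la_0\ne1$ and $\de\le\de_0$, the three regimes cover all times. For $\de$ in a compact subset of $(0,\infty)$ and any $\la_0$, Lemma~\ref{late}(b) and the early-time argument already cover all times. This proves part (a). \hfill$\square$

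\subsection{The concurrence: proof of Theorems~\ref{th1} and \ref{th2}}

Fix $d$, and apply Lemma~\ref{gauss} with $t=\Lambda^2/\de^2$ together with Lemma~\ref{rates}. The terms of Eq.~(\ref{L}) containing $\langle\Phi\rangle$ and $X_{11}$ are local rotations of the qubits. Up to such rotations, and uniformly for $\tau\le\Lambda^2$,
\be
\rho\to\frac14\begin{pmatrix}1&\gamma&\gamma&\alpha_+\\ \bar\gamma&1&\alpha_-&\bar\gamma\\ \bar\gamma&\alpha_-&1&\bar\gamma\\ \alpha_+&\gamma&\gamma&1\end{pmatrix},\qquad
\gamma=e^{-(S_0-i\chi_d)\tau/2},\qquad \alpha_\pm=e^{-(S_0\pm S_d)\tau},
\label{limit}
\ee
in the basis $\uparrow\uparrow,\uparrow\downarrow,\downarrow\uparrow,\downarrow\downarrow$. The concurrence is invariant under local rotations and uniformly continuous, so it converges to that of this matrix.

In the eigenbasis of $\sigma^x_A$ and $\sigma^x_B$ the matrix (\ref{limit}) is an X state, with
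\begin{gather*}
\rho_{+-,+-}=\rho_{-+,-+}=\tfrac18(2-\alpha_+-\alpha_-),\qquad
\rho_{\pm\pm,\pm\pm}=\tfrac18(2+\alpha_++\alpha_-)\pm\tfrac12{\rm Re}\,\gamma,\\
|\rho_{++,--}|=\tfrac12\sqrt{\tfrac1{16}(\alpha_+-\alpha_-)^2+({\rm Im}\,\gamma)^2},\qquad
|\rho_{+-,-+}|=\tfrac18|\alpha_+-\alpha_-| .
\end{gather*}
The concurrence of an X state is \cite{yu}
\[
2\max\left\{0,\ |\rho_{++,--}|-\sqrt{\rho_{+-,+-}\rho_{-+,-+}},\ |\rho_{+-,-+}|-\sqrt{\rho_{++,++}\rho_{--,--}}\right\}.
\]
The last entry is never positive, because $(1+\alpha_+)(1+\alpha_-)\ge4\sqrt{\alpha_+\alpha_-}=4|\gamma|^2$. The middle entry gives Eq.~(\ref{C}). It is positive exactly when $4({\rm Im}\,\gamma)^2>(1-\alpha_+)(1-\alpha_-)$, that is,
\[
\sin^2\frac{\chi_d\tau}2>\sinh\frac{(S_0+S_d)\tau}2\,\sinh\frac{(S_0-S_d)\tau}2 ,
\]
which is Eq.~(\ref{window}). The bounds $\sin^2s\le s^2$ and $\sinh s\ge s$ for $s\ge0$ show that (\ref{crit}) is necessary. Expansion at small $\tau$ shows that it is sufficient.

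In equilibrium $S_0=S_d=0$, and Eq.~(\ref{C}) reduces to $|\sin(\chi_d\tau/2)|$. Positivity of $\chi_d$ follows from Eq.~(\ref{chi}) for $d\ge1$, and from Eq.~(\ref{chi2}) for $d=0$. This proves Theorem~\ref{th1}.

For Theorem~\ref{th2} we still need uniformity. For $d\ge1$, both $C$ and $\mathcal C_d$ vanish at large $\tau$, by Theorem~\ref{th3}(b) and Eq.~(\ref{window}). For $d=0$ the DFs depend only on $x_1+x_2$ and $y_1+y_2$, so Lemma~\ref{late}(a) applies with a single defect. It shows that $\rho$ is within $O(e^{-c_0\tau})$ of the separable state
\[
\tfrac14\left(1+\ket{\uparrow\downarrow}\bra{\downarrow\uparrow}+\ket{\downarrow\uparrow}\bra{\uparrow\downarrow}\right),
\]
while $\mathcal C_0(\tau)\to0$ as $\tau\to\infty$. The convergence is thus uniform in time for each $d$. For $d\ge d_*$, Theorem~\ref{th3}(a) gives $C\equiv0$ for all $\de\le\de_1$, and hence also $\mathcal C_d\equiv0$. Only finitely many distances remain. \hfill$\square$

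\section{Conclusion}
\label{concl}

We have determined the concurrence generated between two qubits that are weakly and locally coupled to an infinite transverse Ising chain. The ground state mediates an interaction without zero-frequency noise, and it entangles the qubits maximally at any distance. A global quench fills the chain with quasi-particles, which produce noise at a rate that does not fall with the separation. The induced interaction, in contrast, decays on the scale of the initial correlation length. Equation~(\ref{crit}) decides the competition between the two. At any coupling strength, qubits that are far enough apart remain exactly separable for all times.

Some questions remain open. We have not computed the constants $d_*$ and $\de_0$; the explicit ranges in Proposition~\ref{range} refer to the limit $\de\to0$. A quench that starts exactly at the QCP is covered by Theorem~\ref{th3}(a) but not by Theorem~\ref{th2}, since $S_0$ then diverges. We have treated the two orders of the limits $N\to\infty$ and $\de\to0$, and we have not recomputed the finite-size curves of Ref.~\cite{nag}. The crossover at $N\sim\de^{-2}$, where quasi-particles circle the ring within the dephasing time, requires a separate analysis.

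\end{document}
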